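\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Lc}[1]{L_{#1,\infty}^{\F_s}}
\newcommand{\vn}[1]{{\vert\kern-0.23ex\vert\kern-0.23ex\vert #1\vert\kern-0.23ex\vert\kern-0.23ex\vert}}

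\title{Regularisation by multiplicative noise\\ through coupling and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dareiotis, Holland and L\^e: the stochastic heat equation on the circle, with nondegenerate multiplicative white noise and a drift of Besov--H\"older regularity above $-1$, is strongly well-posed.
The proof needs neither Malliavin calculus nor a sewing lemma, and the diffusion coefficient may be Lipschitz instead of $C^4$.
A martingale estimate shows that every solution is close to a solution of a mollified equation with a small forcing, and the comparison principle together with Girsanov's theorem removes the forcing.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{SHE}
(\partial_t-\Delta)u=b(u)+\sigma(u)\xi,\qquad u|_{t=0}=u_0,
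\end{equation}
on $[0,1]\times\T$, where $\T:=\R/\mathbb{Z}$, $\xi$ is space--time white noise and $b$ is a distribution of regularity $\alpha>-1$. Dareiotis, Holland and L\^e \cite{DHL} proved that it has a unique solution when $\sigma$ is of class $C^4$ and stays away from zero. We prove their theorem by an elementary argument, which only requires $\sigma$ to be bounded, Lipschitz and bounded away from zero.

For ordinary differential equations, the restoration of uniqueness by noise is studied in \cite{Zvonkin,Davie,CG}, among many other works. For \eqref{SHE} with a measurable drift, the theory goes back to Gy\"ongy and Pardoux \cite{GP} when $\sigma$ is constant, and to Bally, Gy\"ongy and Pardoux \cite{BGP} in the multiplicative case. Both papers combine Girsanov's theorem with a comparison principle. The change of measure removes the whole drift, so $b$ has to be a function.

Distributional drifts were reached by Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM}, who used the stochastic sewing lemma \cite{Le} to obtain strong well-posedness for additive noise and $\alpha>-1$. For the same noise, Butkovsky and Mytnik \cite{BM} proved uniqueness in law for $\alpha>-3/2$. They combined sewing with the generalised couplings of \cite{HMS,KS}. They also showed, for scalar equations driven by fractional Brownian motion, that a comparison principle can upgrade such a result to strong well-posedness.

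For multiplicative noise and distributional drift, the only proof known to us is that of \cite{DHL}. It estimates the difference of two singular integrals by sewing along the flow of the driftless equation. This calls for Malliavin derivatives of the flow up to third order, nondegeneracy of convex combinations of flows, and four point estimates. A related scheme is used for fractional equations in \cite{DHaL}. In another direction, Han \cite{Han} used generalised couplings to prove uniqueness in law for nondegenerate H\"older $\sigma$ and function-valued drift.

Our proof is closest in spirit to \cite{BM}. It never estimates the difference of two singular integrals. The only regularisation estimate concerns a single solution, and it follows from one Gaussian approximation and Burkholder's inequality. There is a price: the argument is tied to scalar equations with Gaussian noise, and it does not give the Lipschitz dependence on $b$ obtained in \cite[Section~8]{DHL}. No result of \cite{DHL}, \cite{BM} or \cite{Han} is used.

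Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:main} states the theorem, outlines the proof and gives the origin of each idea. Standard facts are collected in Section~\ref{sec:prelim}. The regularisation estimate is proved in Section~\ref{sec:reg}. It leads to a stability estimate in Section~\ref{sec:stab} and to an a priori bound in Section~\ref{sec:apriori}, from which the theorem is deduced in Section~\ref{sec:proof}. The appendix proves the classical comparison principle in the form that we need.

\section{Notation}\label{sec:notation}

We follow the notation of \cite{DHL}. The noise $\xi$ is an isonormal Gaussian process over $H:=L_2([0,1]\times\T)$ on a complete probability space $(\Omega,\F,\PP)$, and $(\F_t)_{t\in[0,1]}$ is its augmented filtration. A random field on $[0,1]\times\T$ is \emph{predictable} if it is measurable for the product of the predictable $\sigma$-algebra and the Borel $\sigma$-algebra of $\T$. We write $f_t=f(t,\cdot)$, $\E^s:=\E(\cdot\,|\F_s)$, $L_p:=L_p(\Omega)$, and
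\[
\|X\|_{\Lc{p}}:=\big\|(\E^s|X|^p)^{1/p}\big\|_{L_\infty}.
\]
This is the supremum of the $L_p$-norms of $X$ under the measures $\PP(\cdot\,|E)$ with $E\in\F_s$ and $\PP(E)>0$. Hence it dominates $\|X\|_{L_p}$, and Minkowski's integral inequality and Fatou's lemma apply to it. The predictable fields with
\[
\vn{f}:=\sup_{(t,x)\in[0,1]\times\T}\|f(t,x)\|_{L_2}<\infty
\]
form a Banach space $\X$, once modifications are identified.

Let $p^\R_t(x):=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $p_t(x,y):=\sum_{l\in\mathbb{Z}}p_t^\R(x-y+l)$ be the heat kernels on $\R$ and $\T$, with semigroups $P^\R_t$ and $P_t$. For $\lambda\ge0$ set
\begin{align*}
G_\lambda f(t,x)&:=\int_0^t\int_\T e^{-\lambda(t-r)}p_{t-r}(x,y)f(r,y)\,dy\,dr,\\
G_\lambda(f\xi)(t,x)&:=\int_0^t\int_\T e^{-\lambda(t-r)}p_{t-r}(x,y)f(r,y)\,\xi(dy,dr).
\end{align*}
We abbreviate $G:=G_0$ and denote its kernel by $k_{t,x}(r,y):=\mathbf{1}_{r<t}\,p_{t-r}(x,y)$. The function $(t,x)\mapsto P_tu_0(x)$ is written $Pu_0$.

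The supremum norm is $\|\cdot\|_\B$, and $C^\infty$ stands for the smooth functions on $\R$ that are bounded together with all their derivatives. For $\alpha<0$, the space $C^\alpha$ consists of the tempered distributions on $\R$ with
\[
\|g\|_{C^\alpha}:=\sup_{\varepsilon\in(0,1]}\varepsilon^{-\alpha/2}\|P^\R_\varepsilon g\|_\B<\infty,
\]
and $C^{\alpha+}$ is the closure of $C^\infty$ in $C^\alpha$.

Constants denoted by $N$ may change from line to line. They may always depend on $\alpha$, $\mu$, $\|\sigma\|_\B$ and the Lipschitz constant of $\sigma$ from Assumption~\ref{ass}. Any further dependence is indicated in the statements.

\section{Formulation and main result}\label{sec:main}

\subsection{Formulation and main result}

The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
We have $\alpha\in(-1,0)$ and $b\in C^{\alpha+}$. The function $\sigma$ is bounded and Lipschitz, and $|\sigma|\ge\mu$ for a constant $\mu>0$. The initial condition $u_0\in C(\T)$ is deterministic.
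\end{assumption}

The next two definitions are those of \cite{DHL}.

\begin{definition}[Regularised solution]\label{def:sol}
A continuous predictable field $u$ is a \emph{regularised solution} of \eqref{SHE} if there is a predictable field $D^u$ with the following two properties.
\begin{enumerate}
\item Whenever $g^n\in C^\infty$ and $g^n\to b$ in $C^\alpha$, we have $\|D^u-G(g^n(u))\|_\B\to0$ in probability.
\item At every point of $[0,1]\times\T$, almost surely, $u=Pu_0+D^u+G(\sigma(u)\xi)$.
\end{enumerate}
\end{definition}

\begin{definition}[The classes $\V_p^\beta$, $\U_p^\beta$ and $\U^\beta$]
For $\beta\in[0,1]$ and $p\in[1,\infty)$, a predictable field $f$ belongs to $\V_p^\beta$ if $\sup_{t,x}\|f(t,x)\|_{L_p}<\infty$ and
\[
[f]_{\V_p^\beta}:=\sup_{x\in\T}\ \sup_{0\le s<t\le1}\frac{\|f_t(x)-P_{t-s}f_s(x)\|_{\Lc{p}}}{(t-s)^\beta}<\infty.
\]
The regularised solutions with $D^u\in\V_p^\beta$ form the class $\U_p^\beta$, and $\U^\beta:=\bigcap_{p\ge1}\U_p^\beta$.
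\end{definition}

\begin{theorem}[Well-posedness]\label{thm:main}
Under Assumption~\ref{ass}, equation \eqref{SHE} has a regularised solution $u\in\U^{1+\alpha/4}$. Every regularised solution in $\U_2^{1/2}$ is indistinguishable from $u$.
\end{theorem}

\begin{remark}
The main theorem of \cite{DHL} assumes in addition that $\sigma$ has four bounded derivatives, and asserts uniqueness in $\U_2^\beta$ for $\beta\ge\frac12-\frac\alpha4$. These classes are contained in $\U_2^{1/2}$, so Theorem~\ref{thm:main} includes that result.
\end{remark}

\subsection{Overview of the proof}

Let $b^n$ be the part of $b$ with frequencies up to about $2^n$, and let $u^n$ solve \eqref{SHE} with $b^n$ in place of $b$. We show that $u^n$ converges to any given solution $u$. The same estimate with $u^m$ in place of $u$ shows that $(u^n)$ is a Cauchy sequence. There are three steps. In this outline we ignore logarithmic factors.

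\emph{Averaging.} The Littlewood--Paley block $b_j$ has size $2^{-j\alpha}$ and oscillates on the scale $2^{-j}$. On a time window of length $\delta\approx2^{-4j}$, freezing $\sigma$ replaces $u(t,x)$ by a conditionally Gaussian variable, with an error of order $\delta^{1/2}$. The Gaussian variable averages $b_j$ out. So the conditional mean of $b_j(u(t,x))$ given $\F_{t-\delta}$ has size $2^{-j\alpha}2^j\delta^{1/2}=2^{-j(1+\alpha)}$. What remains is a martingale difference, and its average over a time $1/\lambda$ has size $2^{-j\alpha}(\delta\lambda)^{1/2}$. This is also at most $2^{-j(1+\alpha)}$ if $\lambda\le4^j$.

\emph{Coupling.} Take $\lambda=4^n$ and let $v$ solve the equation with drift $b^n$ and the additional forcing $h=\lambda(u-v)$. The Lipschitz constant of $b^n$ is of order $2^{-n(1+\alpha)}\lambda$, so the damping absorbs it. The first step, applied to $b-b^n$, then shows that $h$ has size $2^{-n(1+\alpha)}$.

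\emph{Removing the forcing.} Both $v$ and $u^n$ lie between the solutions forced by $-|h|$ and by $|h|$. By Girsanov's theorem these two have almost the same law. Ordered random variables with almost the same law are close in probability. Therefore $v$ is close to $u^n$, with a bound that does not involve $b^n$.

Several of these ideas are borrowed. Freezing the coefficient on a short window adapted to the frequency is the method of Fournier and Printems \cite{FP} and of Debussche and Romito \cite{DR}; see also \cite{Romito}. The frozen approximation is discussed in \cite[Section~3.2]{DHL}, where it is found too coarse for the sewing argument. Splitting a Riemann sum into a martingale and a sum of conditional means is the mechanism behind \cite{Davie,Le}; we need it on only one scale for each block. The forcing $\lambda(u-v)$, paid for by Girsanov's theorem and Pinsker's inequality, comes from \cite{HMS,KS}, and was brought to distributional drifts in \cite{BM}. Han \cite{Han} combines this coupling with a Littlewood--Paley decomposition of the diffusion coefficient and frequency-dependent Gaussian windows. The passage from laws to paths by monotonicity has precedents in \cite{GP,BGP,BM}. Our contribution is the block estimate of Proposition~\ref{prop:reg}, the quantitative form of this passage in Lemma~\ref{lem:forcing}, and the observation that together they cover all $\alpha>-1$.

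\section{Preliminaries}\label{sec:prelim}

\subsection{The heat kernel}

We use the standard bounds
\begin{gather}
(8\pi t)^{-1/2}\le\int_\T p_t^2(x,y)\,dy=p_{2t}(x,x)\le Nt^{-1/2},\qquad t\in(0,1],\label{eq:p2}\\
\|k_{t,x}-k_{t',x'}\|_H\le N\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).\label{eq:kdiff}
\end{gather}
The first is immediate from the definition of $p_t$, and the second follows by expanding $p_t$ in a Fourier series. For $\lambda>0$ and $f\in\X$, Minkowski's inequality, It\^o's isometry and \eqref{eq:p2} give
\begin{equation}\label{eq:Glambda}
\vn{G_\lambda f}\le\lambda^{-1}\vn{f},\qquad \vn{G_\lambda(f\xi)}\le N\lambda^{-1/4}\vn{f}.
\end{equation}
The semigroup property and the ordinary and stochastic Fubini theorems give the resolvent identities
\begin{equation}\label{eq:resolvent}
(1-\lambda G_\lambda)Gf=G_\lambda f,\qquad (1-\lambda G_\lambda)G(f\xi)=G_\lambda(f\xi).
\end{equation}

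\subsection{Littlewood--Paley blocks}

Fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $n\ge0$, let $S_n$ be the Fourier multiplier on $\R$ with symbol $\chi(2^{-n}\cdot)$. For $j\ge1$ put $g_j:=S_jg-S_{j-1}g$. The operator $S_n$ is the convolution with a rescaled Schwartz function of integral one. It therefore maps $C^\alpha$ into $C^\infty$, it is bounded on $C^\alpha$ uniformly in $n$, and $S_ng\to g$ uniformly for $g\in C^\infty$. Setting $b^n:=S_nb$ and recalling that $b\in C^{\alpha+}$, we get
\begin{equation}\label{eq:bn}
\|b^n\|_{C^\alpha}\le N\|b\|_{C^\alpha},\qquad \|b^n-b\|_{C^\alpha}\to0,\qquad S_nb^m=b^n\quad\text{for }m>n.
\end{equation}

The following bounds are classical; see \cite[Chapter~2]{BCD}.

\begin{lemma}\label{lem:LP}
For $g\in C^\alpha$, $n\ge0$, $j\ge1$ and $\tau\ge0$,
\begin{align*}
\|S_ng\|_\B+2^{-n}\|(S_ng)'\|_\B&\le N2^{-n\alpha}\|g\|_{C^\alpha},\\
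\|g_j\|_\B+2^{-j}\|g_j'\|_\B+e^{4^j\tau/8}\|P^\R_\tau g_j\|_\B&\le N2^{-j\alpha}\|g\|_{C^\alpha}.
\end{align*}
\end{lemma}

\begin{proof}
By definition, $\|P^\R_{4^{-n}}g\|_\B\le2^{-n\alpha}\|g\|_{C^\alpha}$. Moreover $S_ng$ is the convolution of $P^\R_{4^{-n}}g$ with $2^nK(2^n\cdot)$, where $K$ is the Schwartz function with Fourier transform $\chi(\zeta)e^{\zeta^2}$. This proves the bounds on $S_ng$, $g_j$ and their derivatives. In the same way, $P^\R_\tau g_j$ is obtained from $P^\R_{4^{-j}}g$ by the multiplier $m(2^{-j}\cdot)$, where
\[
m(\zeta):=(\chi(\zeta)-\chi(2\zeta))e^{(1-4^j\tau)\zeta^2}.
\]
This function is supported in $\{\frac12\le|\zeta|\le2\}$, so $m$, $m'$ and $m''$ are bounded by $Ne^{-4^j\tau/8}$. The same bound then holds for the $L_1(\R)$-norm of its inverse Fourier transform.
\end{proof}

\subsection{Equations with Lipschitz coefficients}\label{sec:lip}

Let $f:\R\to\R$ be Lipschitz and let $h\in L_2(\Omega;H)$ be predictable. By Picard iteration (see \cite[Chapter~3]{Walsh}), the equation
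\begin{equation}\label{eq:forced}
v=Pu_0+G(f(v)+h)+G(\sigma(v)\xi)
\end{equation}
has a unique solution in $\X$, which we denote by $v^{f,h}$. We recall three standard properties.
\begin{itemize}
\item The map $h\mapsto v^{f,h}$ is continuous from $L_2(\Omega;H)$ to $\X$.
\item If $f$ and $h$ are bounded, then $v^{f,h}$ has a continuous version, which we always choose.
\item The law of $v^{f,0}$ is the same for every white noise on every filtered probability space.
\end{itemize}
The \emph{approximate solutions} and their drift terms are
\[
u^n:=v^{b^n,0},\qquad D^{u^n}:=G(b^n(u^n)).
\]
Note that $[D^{u^n}]_{\V_2^{1/2}}\le\|b^n\|_\B<\infty$.

The next lemma is a version of the comparison theorem of Donati-Martin and Pardoux \cite{DP}. Since we need it on the torus and with a random forcing, a proof is given in the appendix.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $f\in C^\infty$, and let $h\le h'$ be bounded and predictable. Then $v^{f,h}\le v^{f,h'}$ almost surely.
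\end{lemma}

Finally, let $\theta$ be a bounded predictable field and define
\[
d\QQ:=\exp\Big(-\int_0^1\int_\T\theta(r,y)\,\xi(dy,dr)-\frac12\|\theta\|_H^2\Big)\,d\PP.
\]
By Girsanov's theorem \cite[Chapter~10]{DZ}, $\QQ$ is a probability measure under which $\xi+\theta$ is an $(\F_t)$-white noise. Pinsker's inequality \cite[Lemma~2.5]{Tsybakov} gives
\begin{equation}\label{eq:pinsker}
\sup_{E\in\F}|\PP(E)-\QQ(E)|\le\Big(\frac12\,\E\log\frac{d\PP}{d\QQ}\Big)^{1/2}=\frac12\|\theta\|_{L_2(\Omega;H)}.
\end{equation}

\section{Regularisation estimates}\label{sec:reg}

In this section $u$ is any continuous predictable field of the form
\begin{equation}\label{eq:form}
u=Pu_0+D+G(\sigma(u)\xi)\quad\text{with }D\in\V_2^{1/2},\qquad\text{and}\qquad M:=1+[D]_{\V_2^{1/2}}.
\end{equation}
This covers the solutions in $\U_2^{1/2}$ as well as the approximate solutions.

\begin{lemma}[Conditional mean of a block]\label{lem:mean}
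There is a constant $c=c(\mu)>0$ such that for all $g\in C^\alpha$, $j\ge1$, $x\in\T$ and $0\le s<t\le1$ we have, with $\delta:=t-s$,
\[
|\E^sg_j(u(t,x))|\le N2^{-j\alpha}\|g\|_{C^\alpha}\big(e^{-c4^j\sqrt\delta}+M2^j\sqrt\delta\big)\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:form} and the semigroup property, for $r\in[s,t]$ and $y\in\T$,
\begin{equation}\label{eq:restart}
u(r,y)=P_{r-s}u_s(y)+(D_r-P_{r-s}D_s)(y)+\int_s^r\int_\T p_{r-r'}(y,y')\sigma(u(r',y'))\,\xi(dy',dr').
\end{equation}
The conditional It\^o isometry and \eqref{eq:p2} therefore give
\begin{equation}\label{eq:increment}
\|u(r,y)-P_{r-s}u_s(y)\|_{\Lc{2}}\le M\delta^{1/2}+N\delta^{1/4}\le NM\delta^{1/4}.
\end{equation}
Define
\[
Z:=P_{t-s}u_s(x)+\int_s^t\int_\T p_{t-r}(x,y)\sigma\big(P_{r-s}u_s(y)\big)\,\xi(dy,dr).
\]
Subtract this from \eqref{eq:restart} at the point $(t,x)$. Using the isometry again, the Lipschitz continuity of $\sigma$ and \eqref{eq:increment}, we get
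\[
\|u(t,x)-Z\|_{\Lc{2}}\le M\delta^{1/2}+NM\delta^{1/4}\Big(\int_s^t\int_\T p_{t-r}^2(x,y)\,dy\,dr\Big)^{1/2}\le NM\sqrt\delta.
\]
The integrand in $Z$ is $\F_s$-measurable, so $Z$ is Gaussian conditionally on $\F_s$. By \eqref{eq:p2}, its conditional variance is at least $2\tau$, where $\tau:=\mu^2(8\pi)^{-1/2}\sqrt\delta$. Hence $|\E^sg_j(Z)|\le\|P^\R_\tau g_j\|_\B$, and
\[
|\E^sg_j(u(t,x))|\le\|P^\R_\tau g_j\|_\B+NM\sqrt\delta\,\|g_j'\|_\B.
\]
It remains to apply Lemma~\ref{lem:LP}.
\end{proof}

For a deterministic kernel $k\in H$ and $g\in C^\infty$, we write
\[
I_k(g):=\int_0^1\int_\T k(r,y)g(u(r,y))\,dy\,dr,\qquad \kappa(r):=\int_\T|k(r,y)|\,dy.
\]
We denote by $\|\kappa\|_q$ the norm of $\kappa$ in $L_q([0,1])$. By the Cauchy--Schwarz inequality, $\|\kappa\|_1\le\|\kappa\|_2\le\|k\|_H$.

\begin{proposition}[Averaging of high frequencies]\label{prop:reg}
Let $p\in[2,\infty)$ and $s\in[0,1)$, and suppose that $k(r,\cdot)=0$ for $r<s$. There is a constant $N=N(p)$ such that for all $g\in C^\infty$, $n\ge0$ and $A\ge1$,
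\[
\|I_k(g-S_ng)\|_{\Lc{p}}\le N\|g\|_{C^\alpha}2^{-n\alpha}\Big(A4^{-n}\|\kappa\|_2+\big(2^{-A}+MA2^{-n}\big)\|\kappa\|_1\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $\|g\|_{C^\alpha}=1$. Fix $j>n$ and $\delta>0$, and put
\[
Y_r:=\int_\T k(r,y)g_j(u(r,y))\,dy,\qquad \varepsilon:=e^{-c4^j\sqrt\delta}+M2^j\sqrt\delta.
\]
The process $Y$ is adapted. By Lemmas~\ref{lem:LP} and~\ref{lem:mean},
\begin{equation}\label{eq:Y}
|Y_r|\le N2^{-j\alpha}\kappa(r),\qquad\text{and}\qquad|\E^{r-\delta}Y_r|\le N2^{-j\alpha}\varepsilon\,\kappa(r)\quad\text{if }r\ge s+\delta.
\end{equation}
For $\rho\in[0,\delta)$ let $r_i:=s+\rho+i\delta$. In the sums below, $i$ runs over the nonnegative integers with $r_i\le1$. If there is such an integer, we write
\[
\sum_iY_{r_i}=Y_{r_0}+\sum_{i\ge1}\big(Y_{r_i}-\E^{r_{i-1}}Y_{r_i}\big)+\sum_{i\ge1}\E^{r_{i-1}}Y_{r_i}.
\]
The middle term is a sum of martingale differences under each of the measures $\PP(\cdot\,|E)$, $E\in\F_s$. Burkholder's inequality and \eqref{eq:Y} give
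\[
\Big\|\sum_iY_{r_i}\Big\|_{\Lc{p}}\le N2^{-j\alpha}\Big(\Big(\sum_i\kappa(r_i)^2\Big)^{1/2}+\varepsilon\sum_i\kappa(r_i)\Big).
\]
Now $I_k(g_j)=\int_0^\delta\sum_iY_{r_i}\,d\rho$. Integrating over $\rho$, and applying the Cauchy--Schwarz inequality to the first term, we obtain
\[
\|I_k(g_j)\|_{\Lc{p}}\le N2^{-j\alpha}\big(\sqrt\delta\,\|\kappa\|_2+\varepsilon\|\kappa\|_1\big).
\]
Write $j=n+l$ and choose $\sqrt\delta:=c^{-1}(A+l)4^{-j}$. Since $A+l\le A(1+l)$ and $e^{-A-l}\le2^{-A-l}$, the right-hand side is at most
\[
N(1+l)2^{-l(1+\alpha)}\,2^{-n\alpha}\Big(A4^{-n}\|\kappa\|_2+\big(2^{-A}+MA2^{-n}\big)\|\kappa\|_1\Big).
\]
This is summable over $l\ge1$ because $\alpha>-1$. As $g-S_ng=\sum_{j>n}g_j$ with uniform convergence, the claim follows.
\end{proof}

\begin{corollary}\label{cor:reg}
In the setting of Proposition~\ref{prop:reg}, for all $n\ge1$, $t\in(s,1]$ and $x\in\T$,
\begin{gather}
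\|I_k(g-S_ng)\|_{\Lc{p}}\le N\|g\|_{C^\alpha}\,n2^{-n(1+\alpha)}\big(2^{-n}\|\kappa\|_2+M\|\kappa\|_1\big),\label{eq:tail}\\
\|I_k(g)\|_{L_p}\le NM\|g\|_{C^\alpha}\|k\|_H,\label{eq:Hbound}\\
\Big\|\int_s^t\int_\T p_{t-r}(x,y)g(u(r,y))\,dy\,dr\Big\|_{\Lc{p}}\le NM\|g\|_{C^\alpha}(t-s)^{1+\alpha/4}.\label{eq:sharp}
\end{gather}
\end{corollary}

\begin{proof}
For \eqref{eq:tail} take $A=n$. For the other two bounds take $A=1$ and add the trivial estimate
\begin{equation}\label{eq:low}
|I_k(S_ng)|\le N\|g\|_{C^\alpha}2^{-n\alpha}\|\kappa\|_1
\end{equation}
from Lemma~\ref{lem:LP}. This gives, for every $n\ge0$,
\[
\|I_k(g)\|_{\Lc{p}}\le N\|g\|_{C^\alpha}2^{-n\alpha}\big(4^{-n}\|\kappa\|_2+M\|\kappa\|_1\big).
\]
The choice $n=0$ proves \eqref{eq:Hbound}. In \eqref{eq:sharp} we have $\|\kappa\|_2^2=\|\kappa\|_1=t-s$, and we choose $n$ with $2^{-4n}\le t-s<2^{4-4n}$.
\end{proof}

\section{A stability estimate}\label{sec:stab}

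The point of the next lemma is that its constant does not depend on $f$.

\begin{lemma}[Removing a forcing]\label{lem:forcing}
Let $f\in C^\infty$ and let $h\in L_2(\Omega;H)$ be predictable. For all $(t,x)\in[0,1]\times\T$,
\[
\E\big|\arctan v^{f,h}(t,x)-\arctan v^{f,0}(t,x)\big|\le\frac\pi\mu\,\|h\|_{L_2(\Omega;H)}.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $h\in L_2(\Omega;H)$, so by truncation we may assume that $h$ is bounded. Let $v^\pm:=v^{f,\pm|h|}$. By Lemma~\ref{lem:comparison}, both $v^{f,h}$ and $v^{f,0}$ lie between $v^-$ and $v^+$. The left-hand side is therefore at most
\begin{equation}\label{eq:sandwich}
\E\arctan v^+(t,x)-\E\arctan v^-(t,x).
\end{equation}
The field $v^\pm$ solves the equation without forcing, driven by $\xi+\theta^\pm$, where $\theta^\pm:=\pm|h|/\sigma(v^\pm)$. Under the measure $\QQ$ associated with $\theta^\pm$ in Section~\ref{sec:lip}, it thus has the law that $v^{f,0}$ has under $\PP$. The range of $\arctan$ is an interval of length $\pi$, and $|\theta^\pm|\le|h|/\mu$. Hence \eqref{eq:pinsker} gives
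\[
\big|\E\arctan v^\pm(t,x)-\E\arctan v^{f,0}(t,x)\big|\le\frac{\pi}{2\mu}\|h\|_{L_2(\Omega;H)}.
\]
Inserting these two bounds into \eqref{eq:sandwich} completes the proof.
\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
There are constants $n_0\ge1$ and $N$, depending on $\|b\|_{C^\alpha}$, with the following property. Let $n\ge n_0$, and let $u$ be either a regularised solution in $\U_2^{1/2}$ or an approximate solution $u^m$ with $m>n$. Then, with $M:=1+[D^u]_{\V_2^{1/2}}$,
\[
\sup_{t,x}\E\big|\arctan u(t,x)-\arctan u^n(t,x)\big|\le NMn2^{-n(1+\alpha)}.
\]
\end{proposition}

\begin{proof}
Put $\lambda:=4^n$. Since $u\in\X$, we can solve \eqref{eq:forced} with the drift $z\mapsto b^n(z)-\lambda z$ and the forcing $\lambda u$. The solution $v\in\X$ satisfies
\[
v=Pu_0+G\big(b^n(v)+\lambda w\big)+G(\sigma(v)\xi),\qquad\text{where }w:=u-v.
\]
In other words $v=v^{b^n,\lambda w}$, while $u^n=v^{b^n,0}$. By Lemma~\ref{lem:forcing} and the Lipschitz continuity of $\arctan$,
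\[
\E\big|\arctan u(t,x)-\arctan u^n(t,x)\big|\le\vn{w}+\frac\pi\mu\,\lambda\vn{w}.
\]
So it suffices to show that
\begin{equation}\label{eq:goal}
\lambda\vn{w}\le NMn2^{-n(1+\alpha)}.
\end{equation}

Subtracting the equations for $u$ and $v$ gives
\[
w=D^u-G(b^n(v))-\lambda Gw+G\big((\sigma(u)-\sigma(v))\xi\big).
\]
Apply $1-\lambda G_\lambda$ to both sides. By \eqref{eq:resolvent}, the term $-\lambda G_\lambda w$ appears on each side and cancels, leaving
\begin{equation}\label{eq:w}
w=R+G_\lambda\big(b^n(u)-b^n(v)\big)+G_\lambda\big((\sigma(u)-\sigma(v))\xi\big),
\end{equation}
where $R:=(1-\lambda G_\lambda)D^u-G_\lambda(b^n(u))$. By \eqref{eq:Glambda} and Lemma~\ref{lem:LP}, the last two terms of \eqref{eq:w} have $\X$-norm at most
\[
\big(\lambda^{-1}\|(b^n)'\|_\B+N\lambda^{-1/4}\big)\vn{w}\le N\big(2^{-n(1+\alpha)}+2^{-n/2}\big)\vn{w}.
\]
Choose $n_0$ so that this is at most $\frac12\vn{w}$ for $n\ge n_0$. As $\vn{w}$ is finite, we conclude that $\vn{w}\le2\vn{R}$.

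It remains to bound $R$. For $m>n$ let $R^m:=G_\lambda\big((b^m-b^n)(u)\big)$. If $u=u^m$, then $R=R^m$ by \eqref{eq:resolvent}. If $u$ is a regularised solution, then $G(b^m(u))\to D^u$ uniformly in probability. Since $1-\lambda G_\lambda$ is bounded for the supremum norm, it follows that $R^m\to R$ uniformly in probability. By \eqref{eq:bn},
\[
R^m(t,x)=I_k(b^m-S_nb^m)\qquad\text{with}\qquad k(r,y)=e^{-\lambda(t-r)}k_{t,x}(r,y).
\]
For this kernel, $\|\kappa\|_1\le\lambda^{-1}$ and $2^{-n}\|\kappa\|_2\le2^{-n}\lambda^{-1/2}=\lambda^{-1}$. Hence \eqref{eq:tail}, with $s=0$ and $p=2$, gives
\[
\vn{R^m}\le NMn2^{-n(1+\alpha)}\lambda^{-1}
\]
uniformly in $m$. The same bound holds for $R$, by Fatou's lemma in the case of a regularised solution. This proves \eqref{eq:goal}.
\end{proof}

\section{An a priori estimate}\label{sec:apriori}

\begin{lemma}\label{lem:apriori}
For every $p\in[2,\infty)$ there is a constant $N=N(p,\|b\|_{C^\alpha})$ such that for all $n\ge0$,
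\[
[D^{u^n}]_{\V_p^{1+\alpha/4}}\le N,\qquad\sup_{t,x}\|u^n(t,x)\|_{L_p}\le N+\|u_0\|_\B.
\]
\end{lemma}

\begin{proof}
We apply Section~\ref{sec:reg} to $u^n$. Recall that $M=1+[D^{u^n}]_{\V_2^{1/2}}$ is finite. For $s<t$,
\[
D^{u^n}_t(x)-P_{t-s}D^{u^n}_s(x)=I_k(b^n)\qquad\text{with}\qquad k(r,y)=\mathbf{1}_{r\ge s}\,k_{t,x}(r,y),
\]
and $\|\kappa\|_1\le\|\kappa\|_2=(t-s)^{1/2}$. For $l\ge1$, split $b^n$ into $S_lb^n$ and $b^n-S_lb^n$. The bounds \eqref{eq:low} and \eqref{eq:tail}, with $l$ in place of $n$, and \eqref{eq:bn} give
\[
M\le1+N2^{-l\alpha}+Nl2^{-l(1+\alpha)}M.
\]
We fix $l$, independently of $n$, so that the last coefficient is at most $\frac12$. Then $M\le N$, and \eqref{eq:sharp} gives the first claim. Taking $s=0$ in it shows that $\|D^{u^n}_t(x)\|_{L_p}\le N$. The second claim follows from this, the Burkholder--Davis--Gundy inequality and the boundedness of $\sigma$.
\end{proof}

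\section{Proof of the main result}\label{sec:proof}

Theorem~\ref{thm:main} is the combination of the two theorems below, since $\U^{1+\alpha/4}\subset\U_2^{1/2}$.

\begin{theorem}[Uniqueness]
Any two regularised solutions in $\U_2^{1/2}$ are indistinguishable.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:stab}, at each point $(t,x)$ both solutions are the limit in probability of $u^n(t,x)$. They are continuous, hence indistinguishable.
\end{proof}

\begin{theorem}[Existence]
The sequence $(u^n)$ converges in $\X$, and a version of its limit is a regularised solution in $\U^{1+\alpha/4}$.
\end{theorem}

\begin{proof}
Let $p\in(8,\infty)$. In this proof $N$ may also depend on $p$ and $\|b\|_{C^\alpha}$.

\underline{Step 1: Convergence.} For real numbers $z,z'$ and $K>0$,
\[
|z-z'|^2\le2K(1+K^2)\,|\arctan z-\arctan z'|+4K^{-2}(z^4+z'^4),
\]
as one sees by distinguishing whether or not $|z|\vee|z'|\le K$. Apply this to $u^m(t,x)$ and $u^n(t,x)$, and use Proposition~\ref{prop:stab} and Lemma~\ref{lem:apriori}. Letting first $m>n\to\infty$ and then $K\to\infty$ shows that $(u^n)$ is a Cauchy sequence in $\X$. Call its limit $u$. Since $\sigma$ is Lipschitz, $G(\sigma(u^n)\xi)\to G(\sigma(u)\xi)$ in $\X$. Consequently
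\begin{equation}\label{eq:D}
D^{u^n}\to D:=u-Pu_0-G(\sigma(u)\xi)\qquad\text{in }\X.
\end{equation}
We also have $P_{t-s}D^{u^n}_s(x)\to P_{t-s}D_s(x)$ in $L_2$. By Lemma~\ref{lem:apriori} and Fatou's lemma, $D\in\V_p^{1+\alpha/4}$. As $p>8$ is arbitrary, Jensen's inequality extends this to all $p\ge1$.

\underline{Step 2: Identification of the drift.} For $g\in C^\infty$ put $F^g:=D-G(g(u))$. By \eqref{eq:D} and the Lipschitz continuity of $g$,
\[
F^g=\lim_{n\to\infty}G\big((b^n-g)(u^n)\big)\qquad\text{in }\X.
\]
Apply \eqref{eq:Hbound} to $u^n$, with the function $b^n-g$ and the kernel $k_{t,x}-k_{t',x'}$. The constant $M$ is bounded uniformly in $n$ by Lemma~\ref{lem:apriori}. Using \eqref{eq:kdiff}, \eqref{eq:bn} and Fatou's lemma, we get
\begin{equation}\label{eq:Fg}
\|F^g(t,x)-F^g(t',x')\|_{L_p}\le N\|b-g\|_{C^\alpha}\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\end{equation}
Taking $g=0$, Kolmogorov's continuity theorem provides a continuous version of $D$. The field $G(\sigma(u)\xi)$ has one too, by \eqref{eq:kdiff} and the Burkholder--Davis--Gundy inequality. We choose these versions and the corresponding continuous version of $u$. They are adapted and continuous, hence predictable. By \eqref{eq:D}, the second property in Definition~\ref{def:sol} holds with $D^u:=D$.

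Every $F^g$ is now continuous and vanishes at $t=0$. So \eqref{eq:Fg} and the moment bound in Kolmogorov's theorem give
\[
\big\|\,\|D-G(g(u))\|_\B\big\|_{L_p}\le N\|b-g\|_{C^\alpha}\qquad\text{for all }g\in C^\infty.
\]
This implies the first property in Definition~\ref{def:sol}. Thus $u$ is a regularised solution, and $u\in\U^{1+\alpha/4}$ by Step~1.
\end{proof}

\section{Appendix}

We prove the comparison principle by the usual method, which is to approximate the noise by finitely many modes and apply It\^o's formula.

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Let $w:=v^{f,h}-v^{f,h'}$ and $q:=h-h'\le0$. The difference quotients of $f$ and $\sigma$ between the two solutions, set to zero where $w=0$, are bounded predictable fields $a$ and $\gamma$. Let $(e_i)$ be the real trigonometric basis of $L_2(\T)$. The processes $B^i_t:=\xi(\mathbf{1}_{[0,t]}e_i)$ are independent Brownian motions, and
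\[
w_t=G(aw+q)(t,\cdot)+\sum_{i\ge1}\int_0^tP_{t-r}(\gamma_rw_re_i)\,dB^i_r.
\]
Let $w^m$ solve the same linear equation with the sum restricted to $i\le m$. It exists by Picard iteration, and each of its moments is bounded uniformly in $(t,x)$. Constants in this proof may depend on $f$.

\underline{Step 1: $w^m\to w$.} Write $\|\cdot\|$ for the norm of $L_2(\T)$. By Parseval's identity and \eqref{eq:p2}, we have $\sum_i\|P_\tau(\varphi e_i)\|^2\le N\tau^{-1/2}\|\varphi\|^2$ for $\tau\in(0,1]$. It\^o's isometry shows that $y_m(t):=\E\|w_t-w^m_t\|^2$ satisfies
\[
y_m(t)\le N\int_0^t\frac{y_m(r)}{\sqrt{t-r}}\,dr+N\varrho_m(t),\qquad\varrho_m(t):=\sum_{i>m}\int_0^t\E\|P_{t-r}(\gamma_rw_re_i)\|^2\,dr.
\]
The integral $\int_0^1\varrho_m(t)\,dt$ is the tail of a convergent series, so it tends to zero. Integrate the inequality against $e^{-\lambda t}dt$ over $[0,1]$, with $\lambda$ large enough to absorb the first term on the right. We obtain $\int_0^1y_m(t)\,dt\to0$.

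\underline{Step 2: $w^m\le0$.} For $\eta>0$ let $z_t:=P_\eta w^m_t$. At each $x\in\T$ this is a semimartingale, starting from zero, with
\[
dz=\big(\Delta z+P_\eta(aw^m+q)\big)\,dt+\sum_{i\le m}P_\eta(\gamma w^me_i)\,dB^i.
\]
Apply It\^o's formula to the convex $C^2$ function $\phi(z):=(z^+)^3$, take expectations and integrate over $x$. We have $\int_\T\phi'(z)\Delta z\,dx=-\int_\T\phi''(z)|\partial_xz|^2\,dx\le0$ and $\phi'(z)P_\eta q\le0$, so these terms can be dropped. Now let $\eta\to0$, using that $(P_\eta)$ is a strongly continuous contraction semigroup on $L_3(\T)$. This gives
\begin{align*}
\E\int_\T\phi(w^m_t)\,dx&\le\E\int_0^t\int_\T\Big(\phi'(w^m)aw^m+\frac12\phi''(w^m)(\gamma w^m)^2\sum_{i\le m}e_i^2\Big)\,dx\,dr\\
&\le Nm\int_0^t\E\int_\T\phi(w^m_r)\,dx\,dr.
\end{align*}
By Gr\"onwall's lemma, $w^m\le0$ almost everywhere on $\Omega\times[0,1]\times\T$. By Step~1 the same holds for $w$. Since $w$ is continuous, the lemma follows.
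\end{proof}

\end{document}
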